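\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[A short proof of logarithmic Kakeya--Nikodym estimates]{A short proof of the logarithmic Kakeya--Nikodym estimates in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blair and Sogge proved that eigenfunctions and logarithmic quasi-modes on a compact manifold of nonpositive curvature have logarithmically small mass in $\la^{-1/2}$-tubes about geodesics, and that on surfaces their restrictions to geodesics gain a logarithm. We give one short proof of both statements, with the same rates in every dimension. It uses no pseudodifferential operators, no propagation estimates and no triangle comparison. Each deck transformation of the universal cover is estimated either by the size of its kernel or by Plancherel's theorem in one variable.
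\end{abstract}

\maketitle

\section{Introduction}

Our aim is to simplify the proof of the main theorem of Blair and Sogge \cite{BS18}. Let $(M,g)$ be a compact Riemannian manifold without boundary, of dimension $n\ge2$, and put $P=\sqrt{-\Delta_g}$. We consider functions with
\begin{equation}\label{qm}
\|\psi\|_{L^2(M)}+\frac{\log\la}{\la}\,\|(\Delta_g+\la^2)\psi\|_{L^2(M)}\le1 .
\end{equation}
These include the $L^2$-normalized eigenfunctions of frequency $\la$. Write $\varPi$ for the set of geodesic segments of unit length, and $\mathcal T_\delta(\gamma)$ for the $\delta$-neighborhood of $\gamma\in\varPi$. Every shorter segment lies in one of these, and we assume nothing about the injectivity radius.

\begin{theorem}[Blair--Sogge]\label{main}
Let $(M,g)$ have nonpositive sectional curvature, and set
\[
c(\la)=\begin{cases}(\log\la)^{-1/2},& n=2,\\ (\log\la)^{-1}\log\log\la,& n=3,\\ (\log\la)^{-1},& n\ge4.\end{cases}
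\]
If $\la\gg1$ and $\psi$ satisfies \eqref{qm}, then
\begin{equation}\label{tube}
\sup_{\gamma\in\varPi}\int_{\mathcal T_{\la^{-1/2}}(\gamma)}|\psi|^2\,dV_g\le C\,c(\la).
\end{equation}
If $n=2$, then also
\begin{equation}\label{restr}
\sup_{\gamma\in\varPi}\int_\gamma|\psi|^2\,ds\le C\la^{1/2}c(\la).
\end{equation}
\end{theorem}

The left side of \eqref{tube} is the square of the Kakeya--Nikodym norm of Sogge \cite{SKN}. The consequences of \eqref{tube} for $L^p$ norms and nodal sets are given in \cite{BS18}. The bound \eqref{restr} improves the universal one of Burq, G\'erard and Tzvetkov \cite{BGT}.

We keep the framework of \cite{BS18}, which goes back to B\'erard \cite{Ber} and to Sogge and Zelditch \cite{SZ}. A spectral multiplier of width $1/T$, with $T\approx\log\la$, is written as a sum over deck transformations. The $O(T)$ terms that lie along the lifted geodesic produce the rate $c(\la)$, and we count them as in \cite{BS18}. The difficulty is in the exponentially many other terms. In \cite{BS18} they are removed by a pseudodifferential cutoff and Toponogov's theorem, and the error made by the cutoff then requires separate escape time estimates for tubes and for curves.

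The idea of treating those terms as oscillatory integral operators, with no cutoff, is not ours. Chen and Sogge \cite{CS} used it on surfaces, and Blair and Sogge \cite{BS15} applied H\"ormander's theorem \cite{Hor} to tubes in all dimensions. Both papers obtain gains of size $o(1)$. On surfaces the method was made quantitative by Xi and Zhang \cite{XZ} in constant curvature and by Blair \cite{B18} in general. Blair's $L^4$ estimate is stronger than \eqref{restr}. Its proof uses Toponogov's theorem, a third variation formula for arc length, and an estimate for degenerate phases. Later work, such as that of Huang and Sogge \cite{HS}, Blair \cite{B26} and Zhang \cite{Z26}, obtains sharp $L^p$ bounds or weakens the geometric hypothesis, by means of microlocal decompositions or wave packets.

The proof below rests on three observations.
\begin{itemize}
\item Any power saving in each remaining term is enough. To get one, it suffices that a single mixed second derivative of the phase is not too small. Taylor's formula and Plancherel's theorem then give the saving.
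\item In every dimension, such a derivative is bounded below in terms of the distance to the lifted geodesic. This follows at once from the bound on the differential of the exponential map.
\item If the set of terms along the geodesic is enlarged so as to be closed under inversion, it at most doubles, and the degenerate phases of \cite{CS,XZ,B18} no longer occur. The same argument then proves \eqref{restr}.
\end{itemize}
Apart from textbook facts, the only result we quote is the Hadamard parametrix with B\'erard's bounds, stated in \eqref{had} below. It is also an input in \cite{BS18}.

Constants denoted by $C$, or implicit in $\lesssim$ and $O(\cdot)$, depend only on $(M,g)$ and on fixed cutoff functions. They may change from line to line.

\section{Reductions and two tools}

Let $\kappa:X\to M$ be the universal cover, $d$ its distance function, and $G$ its group of deck transformations. Suppose the sectional curvatures lie in $[-b^2,0]$. By the Cartan--Hadamard and Rauch theorems \cite{CE}, each $\exp_x:T_xX\to X$ is a diffeomorphism, and
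\begin{equation}\label{rauch}
|w|\le|(D\exp_x)_v\,w|\le e^{b|v|}|w|,\qquad v,w\in T_xX .
\end{equation}
In particular, the Jacobian $\Theta(x,y)$ of $\exp_x$ at $\exp_x^{-1}y$ is at least $1$. Since the orbits of $G$ are uniformly separated, \eqref{rauch} also shows that a ball of radius $r$ contains at most $Ce^{Cr}$ points of any orbit.

Fix $\gamma\in\varPi$, and let $o$ be the midpoint of a lift of $\gamma$. Identify $X$ with $\R^n$ by normal coordinates at $o$, chosen so that the lift lies on the geodesic $L=\R e_1$. By \eqref{rauch}, $|x-y|\le d(x,y)$. On the ball $B=\{|x|\le2\}$, the metric, its inverse and their derivatives are bounded independently of $\gamma$. Let
\[
\Omega=[-1,1]\times[-\delta,\delta]^{n-1}\subset B,
\]
where either $\delta=2\la^{-1/2}$ (the \emph{tube case}), or $n=2$ and $\delta=0$ (the \emph{curve case}). Let $\sigma$ be Lebesgue measure on this box or segment, normalized to have mass one. In the tube case $\kappa(\Omega)\supset\mathcal T_\delta(\gamma)$, and $\kappa$ has bounded multiplicity on $B$, so
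\begin{equation}\label{compare}
\int_{\mathcal T_\delta(\gamma)}|f|^2\,dV_g\lesssim\la^{-\frac{n-1}2}\|f\circ\kappa\|_{L^2(\sigma)}^2\lesssim\|f\|^2_{L^2(M)} .
\end{equation}

Choose an even Schwartz function $\rho\ge0$ with $\rho\ge1$ on $[-1,1]$ and $\operatorname{supp}\hat\rho\subset[-1,1]$. For $T\ge1$ put
\begin{equation}\label{mult}
m(\tau)=\rho(T(\la-\tau))+\rho(T(\la+\tau))=\frac2{\pi T}\int_0^\infty\hat\rho(t/T)\cos\la t\,\cos\tau t\,dt .
\end{equation}
If $W$ is an operator on $M$ with smooth kernel, let $\|W\|_\Omega$ be the norm on $L^2(\sigma)$ of the operator with kernel $W(\kappa x,\kappa y)$. We shall prove, in both cases, that
\begin{equation}\label{goal}
\|m(P)\|_\Omega\lesssim\la^{\frac{n-1}2}\Bigl(\frac1T\sum_{1\le k\le T}k^{-\frac{n-1}2}+e^{CT}\la^{-\frac1{20}}\Bigr).
\end{equation}

Let us check that \eqref{goal} gives Theorem~\ref{main}. Take $T=c_0\log\la$, where $0<c_0\le\frac12$ is so small that $e^{CT}\le\la^{1/40}$. The bracket in \eqref{goal} is then $O(c(\la))$. Since $m\ge\mathbf 1_{[\la,\la+1/T]}$, the $TT^*$ argument gives
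\begin{equation}\label{window}
\|f\circ\kappa\|^2_{L^2(\sigma)}\lesssim\la^{\frac{n-1}2}c(\la)\|f\|_{L^2(M)}^2
\quad\text{if } f=\mathbf 1_{[\la,\la+1/T]}(P)f .
\end{equation}
Together with \eqref{compare}, this proves the theorem for eigenfunctions.

For a general $\psi$, put $h=1/\log\la$ and $\la_k=\la+kh$, and write
\[
\psi=\psi'+\sum_{|kh|\le\la/2}\psi_k,\qquad \psi_k=\mathbf 1_{[\la_k,\la_{k+1})}(P)\psi .
\]
By \eqref{qm} we have $\|\psi\|_2\le1$ and $\|(P-\la)\psi\|_2\le h$. Hence $\sum(1+k^2)\|\psi_k\|_2^2\lesssim1$, and so $\sum\|\psi_k\|_2\lesssim1$. Apply \eqref{window} and \eqref{compare} to $\psi_k$ at the frequency $\la_k\approx\la$, noting that $h\le1/(c_0\log\la_k)$ and $\la^{-1/2}\le2\la_k^{-1/2}$. The triangle inequality gives \eqref{tube} and \eqref{restr} for $\sum\psi_k$. The spectrum of $\psi'$ lies where $|\tau-\la|\ge\la/4$, so \eqref{qm} gives $\|(P+\la)\psi'\|_2\lesssim1$. Thus $\|\psi'\|_2\lesssim\la^{-1}$, and for $n=2$ the trace theorem gives $\|\psi'\|_{L^2(\gamma)}\lesssim\|\psi'\|_{H^1}\lesssim1$. Both bounds are better than we need.

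The proof of \eqref{goal} uses two tools. The first is geometric.

\begin{proposition}[Derivatives of the distance]\label{geom}
Let $x,y\in X$ with $r=d(x,y)\ge1$, and let $\gamma_1,\gamma_2$ be complete unit speed geodesics with $\gamma_1(s)=x$ and $\gamma_2(t)=y$. Then
\begin{align}
|\nabla_y\partial_s\,d(\gamma_1(s),y)|&\ge e^{-Cr}\,d(y,\gamma_1),\label{low1}\\
|\partial_t\partial_s\,d(\gamma_1(s),\gamma_2(t))|&\ge e^{-Cr}\,d(y,\gamma_1)\,d(x,\gamma_2)\qquad\text{if } n=2.\label{low2}
\end{align}
Moreover, at $(x,y)$ the derivatives of $d$ of order at most three, and those of $\Theta^{-1/2}$ of order at most one, are $O(e^{Cr})$. These may be taken in any normal coordinates centered within distance $2$ of $x$ and of $y$.
\end{proposition}

The upper bounds here are standard (see \cite{Ber,B18}), and a version of \eqref{low2} in terms of angles appears in \cite{B18}. The second tool is a crude form of H\"ormander's theorem \cite{Hor}.

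\begin{proposition}[A power saving]\label{osc}
Let $A\ge1$. Let $a$ and $\phi$ be functions on $B\times B$, with $\phi$ real, $\|a\|_{C^1}\le A$ and $\|\phi\|_{C^3}\le A$. Suppose that for each pair $s,t\in[-1,1]$ there is an index $j$, equal to $1$ in the curve case, such that
\[
|\partial_{x_1}\partial_{y_j}\phi(se_1,te_1)|\ge A^{-1}.
\]
Then the operator with kernel $ae^{i\la\phi}$ has norm $O(A^2\la^{-1/20})$ on $L^2(\sigma)$.
\end{proposition}

\section{The main argument}

We now prove \eqref{goal}, leaving the two propositions to Sections 4 and 5.

We first state the parametrix. Let $\chi_+^\nu(s)=s_+^\nu/\Gamma(\nu+1)$ for $\nu>-1$, and extend this family of distributions to all real $\nu$ by $(\chi_+^\nu)'=\chi_+^{\nu-1}$. By B\'erard \cite{Ber} (see also \cite[Chapters 2--3]{SH}), there is an $N=N(n)$ such that, for $t>0$ and $r=d(x,y)$,
\begin{equation}\label{had}
\bigl(\cos t\sqrt{-\Delta_X}\bigr)(x,y)=\sum_{k=0}^N w_k(x,y)\,t\,\chi_+^{k-\frac{n+1}2}(t^2-r^2)+R(t,x,y).
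\end{equation}
Here the $w_k$ are real and smooth, $w_0=\pi^{-\frac{n-1}2}\Theta^{-1/2}$, the function $R$ vanishes for $r>t$, and
\[
|w_k(x,y)|+|R(t,x,y)|\le Ce^{Ct}\qquad\text{if } r\le t .
\]

Fix an even $\beta\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Put $\eta_0(t)=\beta(t)\hat\rho(t/T)$ and $\eta_1(t)=(1-\beta(t))\hat\rho(t/T)$. The derivatives of these functions are bounded independently of $T$. By \eqref{mult},
\[
m(P)=\frac2{\pi T}(W_0+W_1),\qquad W_j=\int_0^\infty\eta_j(t)\cos\la t\,\cos tP\,dt .
\]
Let $K_j$ be the kernel of the operator on $X$ given by the same formula. Solutions of the wave equation on $M$ lift to solutions on $X$, so
\begin{equation}\label{sum}
W_j(\kappa x,\kappa y)=\sum_{\alpha\in G}K_j(x,\alpha y).
\end{equation}

\medskip\noindent\emph{Short times.}
We claim that
\begin{equation}\label{short}
\|W_0\|_\Omega\lesssim\la^{\frac{n-1}2}.
\end{equation}
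In the tube case this follows from the second inequality in \eqref{compare}, since $W_0$ has norm $O(1)$ on $L^2(M)$.

In the curve case we use the standard bound $|K_0(x,y)|\lesssim(\la/r)^{1/2}$, which can be read off from \eqref{had} as follows. We may assume $0<r\le2$. The terms with $k\ge1$ and the remainder contribute $O(1)$. The term $k=0$ contributes a bounded multiple of
\[
\int_r^\infty\bigl(\eta_0(t)\cos\la t\bigr)'\,(t^2-r^2)^{-1/2}\,dt .
\]
The part where $t\le r+\la^{-1}$ is $O((\la/r)^{1/2})$, because $t^2-r^2\ge r(t-r)$. On the rest, $(t^2-r^2)^{-1/2}$ is decreasing and at most $(\la/r)^{1/2}$, so an integration by parts gives the same bound. Now $O(1)$ terms of \eqref{sum} contribute on $\Omega\times\Omega$, and $d(se_1,z)\ge|s-z_1|$ for every $z\in X$. Schur's test gives \eqref{short}.

\medskip\noindent\emph{The kernel for long times.}
The kernel $K_1$ vanishes for $r>T$, so let $r\le T$. For $t>0$ the $k$th term of \eqref{had}, multiplied by $\eta_1$, is
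\[
w_k\,q(t)\,\chi_+^\nu(t-r),\qquad \nu=k-\tfrac{n+1}2,\quad q(t)=\eta_1(t)\,t\,(t+r)^\nu .
\]
The function $q$ is supported in $[1,T]$, and each of its derivatives is bounded by a constant times a power of $T$. We have $\int e^{i\tau s}\chi_+^\nu(s)\,ds=e^{i\pi(\nu+1)/2}(\tau+i0)^{-\nu-1}$. Convolve this with the rapidly decreasing Fourier transform of $q(r+\cdot)$, and expand the power about $\tau=\la$. This gives
\[
\int e^{i\la t}q(t)\chi_+^\nu(t-r)\,dt=e^{i\pi(\nu+1)/2}\,\la^{-\nu-1}e^{i\la r}q(r)+O(e^{CT}\la^{-\nu-2}).
\]
Take real parts. The terms with $k\ge1$ contribute $O(e^{CT}\la^{\frac{n-3}2})$ to $K_1$, and $R$ contributes $O(e^{CT})$. Hence, for a complex constant $z_n$,
\begin{equation}\label{kernel}
\begin{gathered}
\la^{-\frac{n-1}2}K_1(x,y)=\operatorname{Re}\bigl(z_n\,a(x,y)e^{i\la r}\bigr)+O(e^{CT}\la^{-1/2}),\\
a(x,y)=\eta_1(r)\,r^{-\frac{n-1}2}\,\Theta(x,y)^{-1/2}.
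\end{gathered}
\end{equation}

Write $|\alpha|=d(o,\alpha o)$. For $x,y\in B$, the distance $d(x,\alpha y)$ differs from $|\alpha|$ by at most $4$. So only the $O(e^{CT})$ elements with $|\alpha|\le T+4$ contribute to \eqref{sum}, and we consider only these from now on. Let $S_\alpha$ be the operator on $L^2(\sigma)$ with kernel $a(x,\alpha y)e^{i\la d(x,\alpha y)}$. Since $\sigma$ has mass one, the norm of an operator is at most the supremum of its kernel. Therefore
\begin{equation}\label{long}
\la^{-\frac{n-1}2}\|W_1\|_\Omega\lesssim\sum_{\alpha}\|S_\alpha\|+e^{CT}\la^{-1/2}.
\end{equation}
We split this sum according to whether $\alpha$ belongs to
\[
G_0=\{\alpha:\ d(\alpha o,L)\le5\ \text{ or }\ d(\alpha^{-1}o,L)\le5\}.
\]

\medskip\noindent\emph{Terms along the geodesic.}
If $\alpha\in G_0$ and $k\le|\alpha|<k+1$, then $\alpha o$ or $\alpha^{-1}o$ lies within distance $11$ of one of the two points $\pm ke_1$. There are $O(1)$ such $\alpha$ for each integer $k\ge0$. Since $\Theta\ge1$, and $a$ vanishes for $r\le1$, we have $\|S_\alpha\|\lesssim(1+|\alpha|)^{-\frac{n-1}2}$. Hence
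\begin{equation}\label{near}
\sum_{\alpha\in G_0}\|S_\alpha\|\lesssim\sum_{1\le k\le T}k^{-\frac{n-1}2}.
\end{equation}

\medskip\noindent\emph{The other terms.}
Let $\alpha\notin G_0$ and $\phi(x,y)=d(x,\alpha y)$. Since $|\alpha|>5$, we have $1\le\phi\le T+8$ on $B\times B$. By the last part of Proposition~\ref{geom}, the $C^3$ norm of $\phi$ and the $C^1$ norm of $a(x,\alpha y)$ are $O(e^{CT})$ there. For $s,t\in[-1,1]$, the definition of $G_0$ gives
\[
d(\alpha(te_1),L)\ge4,\qquad d(se_1,\alpha L)=d(\alpha^{-1}(se_1),L)\ge4 .
\]
Apply Proposition~\ref{geom} with $\gamma_1=L$ and $\gamma_2=\alpha L$. By \eqref{low1}, there is a $j$ with
\[
|\partial_{x_1}\partial_{y_j}\phi(se_1,te_1)|\gtrsim e^{-CT},
\]
and by \eqref{low2} we may take $j=1$ when $n=2$. So Proposition~\ref{osc} applies with $A=Ce^{CT}$. Summing over the $O(e^{CT})$ terms, we obtain
\begin{equation}\label{far}
\sum_{\alpha\notin G_0}\|S_\alpha\|\lesssim e^{CT}\la^{-1/20}.
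\end{equation}

The bounds \eqref{short}, \eqref{long}, \eqref{near} and \eqref{far} give \eqref{goal}, and with it Theorem~\ref{main}. \qed

\section{Proof of Proposition~\ref{geom}}

Write $y=\exp_xv$ and $e=\dot\gamma_1(s)$, and let $\theta\in[0,\pi]$ be the angle between $v$ and $e$. The segment from $v$ to its orthogonal projection on $\R e$ has length $r\sin\theta$ and lies in the ball of radius $r$ in $T_xX$. Its image under $\exp_x$ joins $y$ to $\gamma_1$. By \eqref{rauch},
\begin{equation}\label{angle}
d(y,\gamma_1)\le e^{br}\,r\sin\theta .
\end{equation}

Let $F(z)=\partial_s d(\gamma_1(s),z)$. The first variation formula says that
\[
F(\exp_xw)=-\langle e,w\rangle/|w| .
\]
At $w=v$, the gradient of the right side has length $r^{-1}\sin\theta$. The chain rule and \eqref{rauch} give $r^{-1}\sin\theta\le e^{br}|\nabla F(y)|$. With \eqref{angle}, this proves \eqref{low1}.

The same formula shows that $F$ is constant along rays from $x$. So $\nabla F(y)$ is orthogonal to the geodesic from $x$ to $y$. If $n=2$, and $\theta'$ is the angle at $y$ between this geodesic and $\gamma_2$, it follows that
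\[
|\partial_t\partial_s\,d(\gamma_1(s),\gamma_2(t))|=|\nabla F(y)|\sin\theta' .
\]
Exchanging the roles of $x$ and $y$ in \eqref{angle} gives $d(x,\gamma_2)\le e^{br}r\sin\theta'$. This proves \eqref{low2}.

For the upper bounds, let $\Phi$ be the time-one geodesic flow on $TX$, and fix $p=\lceil r\rceil$. Then $\exp_xv$ is the base point of $\Phi^p(x,v/p)$. As $M$ is compact, $\Phi$ has bounded derivatives on the invariant set of vectors of length at most $2$. By the chain rule, the derivatives of $(x,v)\mapsto\exp_xv$ of order at most three are $O(e^{Cr})$. By \eqref{rauch}, the differential in $v$ has an inverse of norm at most one. Differentiating the identity $\exp_xv(x,y)=y$ therefore gives bounds of the same form for the derivatives of $v(x,y)$. The claims follow, since $d=|v|\ge1$ and $\Theta=|\det(D\exp_x)_v|\ge1$. \qed

\section{Proof of Proposition~\ref{osc}}

Divide $[-1,1]$ into equal intervals of length $\ell\approx\la^{-2/5}$. This cuts $\Omega$ into boxes $Q$ of diameter $O(\ell)$ whose centers lie on $L$. Let $\sigma_Q$ be the restriction of $\sigma$ to $Q$, normalized to have mass one. By the Cauchy--Schwarz inequality,
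\[
\sum_Q\sigma(Q)\,\|f\|_{L^2(\sigma_Q)}\le\|f\|_{L^2(\sigma)} .
\]
Splitting the bilinear form of the operator over pairs of boxes, we see that it suffices to prove the stated bound from $L^2(\sigma_{Q'})$ to $L^2(\sigma_Q)$ for each pair $Q,Q'$.

Let $x^0,y^0$ be the centers of $Q,Q'$. Put $u=x-x^0$, $v=y-y^0$ and $H_{ik}=\partial_{x_i}\partial_{y_k}\phi(x^0,y^0)$. On $Q\times Q'$, Taylor's formula gives $a=a(x^0,y^0)+O(A\ell)$ and
\[
\phi(x,y)=\phi(x,y^0)+\phi(x^0,y)-\phi(x^0,y^0)+\sum_{i,k}H_{ik}u_iv_k+O(A\ell^3).
\]
Dropping the two error terms changes the kernel, and hence the norm, by
\[
O(A\ell+A^2\la\ell^3)=O(A^2\la^{-1/5}).
\]
Terms of the phase that depend only on $x$, or only on $y$, do not affect the norm. So it remains to show that the kernel $\exp\bigl(i\la\sum H_{ik}u_iv_k\bigr)$ has norm $O(A^{1/2}\la^{-1/20})$.

Choose $j$ as in the hypothesis, so that $|H_{1j}|\ge A^{-1}$. Fix all the variables except $u_1$ and $v_j$. These range over intervals $I$ and $J$ with $|I|=\ell$ and $|J|\ge\la^{-1/2}$. (This is why $j=1$ is required in the curve case.) Up to unimodular factors in $u_1$ alone and in $v_j$ alone, the kernel is now $e^{i\la H_{1j}u_1v_j}$. By Plancherel's theorem, its norm with respect to the normalized measures on $I$ and $J$ is at most
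\[
\Bigl(\frac{2\pi}{\la\,|H_{1j}|\,|I|\,|J|}\Bigr)^{1/2}\lesssim\bigl(A\,\la^{-1+\frac25+\frac12}\bigr)^{1/2}=A^{1/2}\la^{-1/20}.
\]
The fixed variables range over probability spaces, so integrating over them and applying the Cauchy--Schwarz inequality preserves this bound. \qed

\end{document}
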